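\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\LL}{\mathcal L}
\newcommand{\cB}{\mathcal B}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cF}{\mathcal F}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fg}{\mathfrak g}
\newcommand{\one}{\mathbf 1}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Vir}{\mathrm{Vir}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\gr}{gr}

\newcommand{\sect}[1]{\refstepcounter{section}\par\vskip .6cm
\centerline{\bf\S\thesection. #1}\nobreak\vskip .3cm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
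\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\begin{center}
{\large\bf Irreducible modules with a finite dimensional weight space\\
over map Virasoro algebras, and their characters}\footnote{AMS Subject
Classification: 17B10, 17B65, 17B68.\\
Keywords: loop-Virasoro algebra, map Virasoro algebra, weight module,
character formula.}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Let $A$ be an arbitrary commutative unital complex algebra. We prove that an
irreducible weight module over $\Vir\otimes A$ with at least one nonzero finite
dimensional weight space is a highest weight module, a lowest weight module or
an evaluation module of the intermediate series. The earlier classifications,
for the loop-Virasoro algebra and for finitely generated $A$, require all weight
spaces to be finite dimensional.

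We also determine the weight multiplicities of all these modules. In particular,
the character of an irreducible highest weight Harish-Chandra module over
$\Vir\otimes A$ is a product of irreducible Virasoro characters and explicit
infinite products. This includes all truncated Virasoro algebras.
\end{abstract}

\sect{Introduction}

Two theorems govern the irreducible weight modules over the Virasoro algebra.
Mathieu [Ma] classified the Harish-Chandra modules, whose weight spaces are all
finite dimensional. Mazorchuk and Zhao [MZ] then showed that a single finite
dimensional weight space forces the module to be Harish-Chandra. For the
loop-Virasoro algebra the first theorem has a known analogue, while the second
statement is false. Here we find the correct replacement for it, and we compute
the dimensions of the weight spaces of the modules that occur.

We write $\C$, $\Z$ and $\N$ for the complex numbers, the integers and the
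positive integers. The {\bf Virasoro algebra} $\Vir$ has a basis
$\{c,d_n\mid n\in\Z\}$ over $\C$, where $c$ is central and
\[
[d_m,d_n]=(n-m)d_{m+n}+\delta_{m,-n}\frac{m^3-m}{12}c .
\]
Throughout, $A$ is a commutative associative unital $\C$-algebra, subject to no
finiteness condition unless one is stated. The {\bf map Virasoro algebra} is
$\LL=\Vir\otimes A$. Writing $x(a)=x\otimes a$, its bracket is
$[x(a),y(b)]=[x,y](ab)$. We identify $x$ with $x(1)$. The eigenspaces $\LL_n$ of
$\operatorname{ad}d_0$ give a $\Z$-gradation and a triangular decomposition
$\LL=\LL_-\oplus\LL_0\oplus\LL_+$, where $\LL_0=\Vir_0\otimes A$ and
$\Vir_0=\C d_0\oplus\C c$. For $A=\C[t^{\pm1}]$ we get the {\bf loop-Virasoro
algebra}, and for $A=\C[t]/\la t^n\ra$ the {\bf truncated Virasoro algebras}.

Guo, Lu and Zhao [GLZ] proved that the irreducible Harish-Chandra modules over
the loop-Virasoro algebra are highest weight modules, lowest weight modules and
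evaluation modules of the intermediate series. Savage [S] extended this to
finitely generated $A$. Versions for related algebras and superalgebras are in
[CLW] and [CDS]. All these papers assume that every weight space is finite
dimensional. Modules with just one finite dimensional weight space were treated
by Guo and Liu [GL] for the truncated algebras. For $\Vir\otimes A$, their
classification is recorded as an open problem by Chakraborty and Batra [CB]. Our
first main result, Theorem \ref{main}, solves it for every $A$:

\begin{quote}\it
An irreducible weight $\LL$-module with a nonzero finite dimensional weight
space is a highest weight module, a lowest weight module or an evaluation module
of the intermediate series.
\end{quote}

The classifications in [GLZ] and [S] express highest weight Harish-Chandra
modules as tensor products of modules over $\Vir\otimes A_i$, with $A_i$ local
and finite dimensional, but do not give the characters of the factors. For
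$A_i=\C$ these are due to Feigin and Fuchs [FF]. For $A_i=\C[t]/\la t^n\ra$,
Wilson [Wi] determined when the Verma module is irreducible. For $n=2$, that is,
for the algebra $W(2,2)$, the irreducible characters were studied through
singular and subsingular vectors in [R] and [JZ]; see also [JLPZ]. The parallel
problem for truncated current algebras of semisimple Lie algebras is considered
in [CHZ]. Our second main result, Theorem \ref{char}, gives a closed formula for
every local algebra and every highest weight not already covered by [FF]. To our
knowledge it is new even for $\C[t]/\la t^n\ra$, $n\ge3$, when the Verma module
is reducible.

Here is the plan. Section 2 states the published results that we use and proves
some lemmas on $\Vir$-modules. Section 3 deals with modules containing a
noninvariant vector killed by all $d_n$ with $n\gg0$. Section 4 treats the most
delicate case, in which the finite dimensional weight space has weight zero. The
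main tool there is the module $\Hom(A,V)$ taken modulo maps of finite rank. In
Section 5 we finish the classification (Theorem \ref{main}) and describe the
irreducible modules with a missing weight (Theorem \ref{gap}). In Section 6 we
compute the weight multiplicities of the highest weight modules (Theorems
\ref{mixed} and \ref{char}).

\sect{Weight modules over $\Vir$}

For a module $V$ over $\Vir$ or $\LL$, put $V_\mu=\{v\in V\mid d_0v=\mu v\}$ and
$\supp V=\{\mu\mid V_\mu\neq0\}$. We call $V$ a {\bf weight module} if
$V=\bigoplus_\mu V_\mu$. Such a module is {\bf Harish-Chandra} if all
$\dim V_\mu$ are finite, and {\bf uniformly bounded} if they have a common finite
bound. The support of an irreducible weight module lies in one coset of $\Z$,
which we order in the obvious way. The words ``by symmetry'' refer to twisting
by the automorphism
\[
\tau:\ d_n(a)\mapsto-d_{-n}(a),\qquad c(a)\mapsto-c(a).
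\]

For $\varphi\in\LL_0^*$, the {\bf highest weight module} $V(\varphi)$ is the
irreducible $\LL$-module generated by a vector which is killed by $\LL_+$ and on
which $\LL_0$ acts by $\varphi$. Its twist $V(\varphi)^\tau$ is a {\bf lowest
weight module}.

For $\alpha,\beta\in\C$, the $\Vir$-module $V(\alpha,\beta)$ has a basis
$\{v_k\mid k\in\alpha+\Z\}$ with $d_iv_k=(k+i\beta)v_{k+i}$ and $cv_k=0$. Its
nontrivial irreducible subquotient $V'(\alpha,\beta)$ is isomorphic either to
$V(\alpha,\beta)$ or to
\[
V'=V(0,0)/\C v_0,\qquad\text{in which}\quad d_iv_k=kv_{k+i},\quad v_0=0 .
\]
Given a unital homomorphism $\chi:A\to\C$, we let $x(a)$ act on
$V'(\alpha,\beta)$ as $\chi(a)x$. The resulting $\LL$-module
$V'(\alpha,\beta)(\chi)$ is an {\bf evaluation module of the intermediate
series}.

\begin{theorem}\label{known}
{\rm(a) [Ma]} An irreducible Harish-Chandra $\Vir$-module is a highest weight
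module, a lowest weight module or some $V'(\alpha,\beta)$.

{\rm(b) [MP, Corollary III.3]} A nontrivial irreducible highest weight
$\Vir$-module is not uniformly bounded.

{\rm(c) [S]} If $A$ is finitely generated, an irreducible Harish-Chandra
$\LL$-module is a highest weight module, a lowest weight module or some
$V'(\alpha,\beta)(\chi)$.
\end{theorem}

We shall need (c) only for $\dim A<\infty$.

A vector $v$ is {\bf smooth} if $d_nv=0$ for $n\gg0$, {\bf cosmooth} if
$d_{-n}v=0$ for $n\gg0$, and {\bf invariant} if $\Vir\,v=0$. For $k\in\N$, the
subalgebra generated by $d_k$ and $d_{k+1}$ contains $d_n$ for $n\gg0$. Hence a
vector killed by $d_k$ and $d_{k+1}$ is smooth. We call a weight module {\bf
reduced} if all its smooth vectors and all its cosmooth vectors are invariant.
For $\LL$-modules these notions refer to the subalgebra $\Vir$. We shall often
use the following consequence: in a reduced module, a vector of nonzero weight
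that is killed by $d_k,d_{k+1}$, or by $d_{-k},d_{-k-1}$, is zero.

In the next four statements $M$ is a weight $\Vir$-module with
$\supp M\subset\mu+\Z$. The first is a variant of [Ma, Lemma 1.6].

\begin{lemma}\label{smooth}
Assume that every vector of $M$ is smooth.

{\rm(a)} If $\dim M_\mu<\infty$, then $\supp M$ is bounded above.

{\rm(b)} If $M$ is uniformly bounded, then $\Vir\,M=0$.
\end{lemma}

\begin{proof}
(a) Choose $N$ with $d_nM_\mu=0$ for $n\ge N$. Let $0\ne v\in M_{\mu+k}$, where
$k\ge0$ and $\mu+k\ne0$. There is a largest $m\ge0$ with $d_mv\ne0$. Since
$d_nd_{-1}v=d_{-1}d_nv-(n+1)d_{n-1}v$, the corresponding integer for $d_{-1}v$ is
$m+1$. By iteration $d_{m+k}d_{-1}^kv\neq0$, and so $k<N$.

(b) A nonzero vector of nonzero weight would generate a submodule with a
nontrivial irreducible quotient. This quotient would be uniformly bounded and,
by (a), a highest weight module, contrary to Theorem \ref{known}(b). So $M=M_0$.
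Then the $d_n$ with $n\ne0$ act as zero, and they generate $\Vir$.
\end{proof}

\begin{lemma}\label{two}
If $M$ is reduced, then $\dim M_\nu\le\dim M_\mu+\dim M_{\mu+1}$ for all
$\nu\ne0$. If in addition $M$ has no nonzero invariant vector, this also holds
for $\nu=0$.
\end{lemma}

\begin{proof}
For $k\in\N$, map $M_{\mu-k}$ to $M_\mu\oplus M_{\mu+1}$ by $(d_k,d_{k+1})$, and
map $M_{\mu+1+k}$ to the same space by $(d_{-k-1},d_{-k})$. The kernels consist
of invariant vectors.
\end{proof}

The following computation is due to Mazorchuk and Zhao [MZ]. We repeat it because
we need one of its intermediate steps.

\begin{lemma}\label{MZ}
Let $v\in M_{\mu-1}$ and $w=d_2v$. If $d_1v=0$ and $d_{-1}w=0$, then
\[
(\mu-1)(d_1^2-2d_2)w=0\qquad\text{and}\qquad(\mu-1)\mu(\mu+1)w=0 .
\]
\end{lemma}

\begin{proof}
From $d_1v=0$ we get $d_3v=d_1w$ and $6d_5v=d_1^3w$. As $d_5=[d_2,d_3]$, it
follows that $(d_1^3-6d_2d_1+6d_3)w=0$. Now use
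\begin{gather*}
d_{-1}(d_1^3-6d_2d_1+6d_3)w=6(\mu-1)(d_1^2-2d_2)w,\\
d_{-1}(d_1^2-2d_2)w=4\mu d_1w,\qquad d_{-1}d_1w=2(\mu+1)w.\qedhere
\end{gather*}
\end{proof}

\begin{proposition}\label{neighbor}
If $M$ is reduced and $\mu\ne0$, then one of $M_{\mu-1}$, $M_{\mu+1}$ has
dimension at most $3\dim M_\mu$.
\end{proposition}

\begin{proof}
Suppose $\mu\ne\pm1$. By Lemma \ref{MZ}, the common kernel of the maps
$d_1,\ d_{-1}d_2:M_{\mu-1}\to M_\mu$ is killed by $d_1$ and $d_2$, so it is zero.

By symmetry it remains to treat $\mu=1$. Let $w$ lie in the common kernel of
\[
d_{-1},\quad d_1d_{-2},\quad d_2d_{-1}d_{-2}:\ M_2\to M_1,
\]
and put $u=d_{-2}w\in M_0$. Then $d_1d_{-1}u=d_{-1}d_1u-2d_0u=0$ and
$d_2d_{-1}u=0$, so $d_{-1}u=0$. Hence $d_{-3}w=-[d_{-1},d_{-2}]w=0$, and
bracketing with $d_{-1}$ again gives $d_{-4}w=0$. Therefore $w=0$.
\end{proof}

For a $\Vir$-module $M$, let $Q(M)$ be the tensor product of the adjoint module
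with $M$.

\begin{lemma}\label{fg}
Every weight space of $Q(V'(\alpha,\beta))$ is a finitely generated module over
$\C[d_{-1}d_1]$.
\end{lemma}

\begin{proof}
The space of weight $\nu$ is spanned by $c\otimes v_\nu$ and the vectors
$q_l=d_l\otimes v_{\nu-l}$, $l\in\Z$. We have
\[
d_{-1}d_1q_l\in(l-1)(\nu-l-\beta)q_{l+1}+(l+1)(\nu-l+\beta)q_{l-1}+\C q_l ,
\]
and both displayed coefficients are nonzero for large $|l|$.
\end{proof}

\sect{A rough classification over $\LL$}

The proof of the next theorem adapts the dimension count in [GLZ, Theorem 3.1].

\begin{theorem}\label{rough}
Let $V$ be an irreducible weight $\LL$-module with $\supp V\subset\mu+\Z$ and
$\dim V_\mu<\infty$, where $V_\mu=0$ is allowed. Then $\supp V$ is bounded above,
or $\supp V$ is bounded below, or $V$ is reduced.
\end{theorem}

\begin{proof}
Suppose that $V$ is not reduced. By symmetry we may assume that the
$\Vir$-submodule $M$ of smooth vectors satisfies $\Vir\,M\ne0$. For $a\in A$
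consider the $\Vir$-submodule
\[
M^a=\{v\in M\mid d_n(a)v=0\text{ for }n\gg0\}.
\]
If $v\in M$ and $d_k(a)v=0$ for a single $k\in\Z$, then
$(k-n)d_{n+k}(a)v=[d_n,d_k(a)]v=0$ for $n\gg0$, so $v\in M^a$. Thus $M^a$ contains
the kernel of $d_k(a):M_{\mu-k}\to V_\mu$ for every $k$, and $M/M^a$ is uniformly
bounded. Lemma \ref{smooth}(b) gives $\Vir\,M\subset M^a$.

Hence $\bigcap_aM^a\ne0$. This intersection is an $\LL$-submodule, because
\[
d_n(a)x(b)v=x(b)d_n(a)v+[d_n,x](ab)v .
\]
So $M=V$, and Lemma \ref{smooth}(a) applies.
\end{proof}

\begin{lemma}\label{top}
Let $V$ be an irreducible weight $\LL$-module whose support is bounded above.
Assume that $0<\dim V_\mu<\infty$ for some $\mu$, or that $\dim A$ is at most
countable. Then $V\simeq V(\varphi)$ for some $\varphi\in\LL_0^*$.
\end{lemma}

\begin{proof}
The top weight space $V_\lambda$ is an irreducible module over the commutative
algebra $U(\LL_0)$. So it is isomorphic to a quotient $K$ of $U(\LL_0)$ which is a
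field. The module $V$ is the quotient of $U(\LL)\otimes_{U(\LL_0+\LL_+)}K$ by the
largest submodule not having the weight $\lambda$. Hence $K$ acts on $V$ by
$\LL$-endomorphisms, and each weight space is a vector space over $K$. Under
either assumption $\dim_\C K$ is at most countable, which forces $K=\C$.
\end{proof}

\sect{Reduced modules with a finite dimensional zero weight space}

Proposition \ref{neighbor} fails for $\mu=0$, as an infinite direct sum of copies
of $V'$ shows. We now study this situation. Until the end of the proof of Theorem
\ref{struct}, $W$ is a reduced weight $\LL$-module, not necessarily irreducible,
with $\supp W\subset\Z$ and $\dim W_0<\infty$. Put $E=\Hom_{\Vir}(V',W)$.

\begin{lemma}\label{copies}
The map $\xi\mapsto\xi(v_{-1})$ is an isomorphism from $E$ onto the common kernel
of
\[
d_1,\quad d_{-1}d_2,\quad d_1d_{-2}d_2:\ W_{-1}\to W_0 .
\]
\end{lemma}

\begin{proof}
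Since $V'$ is irreducible and $V'_0=0$, the map is injective and takes values in
this kernel. Let $v$ be in the kernel and put $w=d_2v$. Lemma \ref{MZ} gives
$d_1^2w=2d_2w$. We have $d_{-2}d_1w=d_1d_{-2}w+3d_{-1}w=0$, and so
$d_{-2}d_1^2w=3d_{-1}d_1w=6w$. Therefore
\[
3w=d_{-2}d_2w=d_2d_{-2}w+(4-\tfrac c2)w .
\]
It follows that $d_{-2}w-(\frac c2-1)v$ is killed by $d_2$. It is also killed by
$d_1$, whence
\begin{equation}\label{back}
d_{-2}d_2v=(\tfrac c2-1)v .
\end{equation}
Now $w$ is killed by $d_{-1}$, $d_1d_{-2}$ and $d_{-1}d_2d_{-2}$. The symmetric
version of \eqref{back} gives $d_2d_{-2}w=(-\frac c2-1)w$. Comparing with
\eqref{back} we get $cw=0$. So $cv$ is killed by $d_1$ and $d_2$, and $cv=0$.

Set $u_{-1}=v$, $u_0=0$, $u_1=-w$, and $u_{\pm(k+1)}=\pm\frac1kd_{\pm1}u_{\pm k}$
for $k\in\N$. The relation $[d_{-1},d_1]=2d_0$ gives $d_{\pm1}u_k=ku_{k\pm1}$ for
all $k\in\Z$. Moreover $cu_k=0$, $d_2u_{-1}=-u_1$ and $d_{-2}u_1=u_{-1}$. Since
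$d_{\pm1},d_{\pm2}$ generate $\Vir$, it remains to prove
$d_{\pm2}u_k=ku_{k\pm2}$. By symmetry we may take $k\ge1$.

The formula for $d_{-2}$ follows by induction, because
\[
d_{-2}u_{k+1}=\tfrac1k(d_1d_{-2}+3d_{-1})u_k=d_1u_{k-2}+3u_{k-1}=(k+1)u_{k-1}.
\]
Put $z_k=d_2u_k-ku_{k+2}$, so that $z_{-1}=z_0=0$. For $k\ge1$, the formulas
already proved give $d_{-1}z_k=kz_{k-1}$ and $d_{-2}z_k=kz_{k-2}$. As $W$ is
reduced, $z_k=0$ by induction.
\end{proof}

For $a\in A$, let $E_a$ be the space of those $\xi\in E$ for which there is
$\xi'\in E$ with
\[
x(a)\xi(v)=\xi'(xv)\qquad\text{for all }x\in\Vir,\ v\in V'.
\]
The map $\xi'$ is unique, and we denote it by $\rho(a)\xi$.

\begin{lemma}\label{partial}
{\rm(a)} $E_a$ has finite codimension in $E$, and $E_a=E$ if $W_0=0$.

{\rm(b)} If $\xi\in E_a\cap E_b\cap E_{ab}$ and $\rho(b)\xi\in E_a$, then
$\rho(a)\rho(b)\xi=\rho(ab)\xi$.
\end{lemma}

\begin{proof}
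(a) Each $\xi\in E$ defines a $\Vir$-homomorphism $\theta:Q(V')\to W$ by
$\theta(x\otimes v)=x(a)\xi(v)$. By Lemma \ref{fg}, the condition
$\theta(Q(V')_0)=0$ defines a subspace of finite codimension in $E$. It is all of
$E$ if $W_0=0$. We show that this condition implies $\xi\in E_a$.

The image of $\theta$ does not have the weight $0$. So Lemma \ref{copies} provides
$\xi'\in E$ with $\xi'(v_{-1})=-\theta(d_0\otimes v_{-1})$. Consider the
homomorphism $\theta'(x\otimes v)=\theta(x\otimes v)-\xi'(xv)$, and write
$u_{l,k}=\theta'(d_l\otimes v_k)$. Then $u_{l,-l}=0$ for all $l$, and
$u_{0,-1}=0$. The identities
\[
d_{-1}u_{1,-1}=2u_{0,-1}-u_{1,-2},\qquad d_2u_{1,-2}=-u_{3,-2}
\]
give $u_{3,-2}=0$. Applying $d_1$ to $u_{l,-l}=0$ gives
\[
(l-1)u_{l+1,-l}=l\,u_{l,1-l},
\]
so $u_{l,1-l}=0$ for $l\ge2$. Next, $d_2u_{0,-1}=-2u_{2,-1}-u_{0,1}$ gives
$u_{0,1}=0$, and the same recursion yields $u_{l,1-l}=0$ for $l\le0$. Finally,
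\[
d_{-2}u_{0,1}=2u_{-2,1}+u_{0,-1},\qquad
d_2u_{-2,1}=-4u_{0,1}+\tfrac12\theta'(c\otimes v_1)+u_{-2,3}
\]
give $\theta'(c\otimes v_1)=0$. Thus the image of $\theta'$ has neither the weight
$0$ nor the weight $1$. By Lemma \ref{two}, $\theta'=0$.

(b) Apply $[d_{-1}(a),d_2(b)]=3d_1(ab)$ to $\xi(v_1)$. Since
$d_{-1}(a)\xi(v_1)=0$, we get $3(\rho(a)\rho(b)\xi)(v_2)=3(\rho(ab)\xi)(v_2)$.
\end{proof}

\begin{theorem}\label{struct}
{\rm(a)} If $W_0=0$, then $\rho$ makes $E$ an $A$-module and
$W\simeq V'\otimes E$, where $x(a)(v\otimes\xi)=xv\otimes\rho(a)\xi$.

{\rm(b)} If $\dim A<\infty$, $W$ is irreducible and $W_0\ne0$, then
$\dim W_{-1}<\infty$.
\end{theorem}

\begin{proof}
(a) By Lemma \ref{partial}, $E$ is an $A$-module and the evaluation map
$V'\otimes E\to W$ is an $\LL$-homomorphism. It is injective because $V'$ is
irreducible and $\End_{\Vir}V'=\C$. Let $N$ be its image. Lemma \ref{copies} and
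symmetry give $N_{\pm1}=W_{\pm1}$.

Let $n\ge2$, assume $N_{n-1}=W_{n-1}$, and take $w\in W_n$. Since
$d_{-1}N_n=N_{n-1}$, we may change $w$ by an element of $N$ so that $d_{-1}w=0$.
Also $d_{-n}w\in W_0=0$. Hence $d_{-n-1}w=0$, and $w=0$. So $N_n=W_n$. Negative
weights follow by symmetry.

(b) Otherwise $E$ is infinite dimensional, by Lemma \ref{copies}. The space
$E_A=\bigcap_aE_a$ has finite codimension, since it suffices to intersect over a
basis of $A$. So there is $0\ne\xi\in E_A$ such that $\rho(b)\xi\in E_A$ for all
$b$ in a basis, and hence for all $b\in A$. By Lemma \ref{partial}(b),
$\sum_b(\rho(b)\xi)(V')$ is a nonzero $\LL$-submodule. It does not have the weight
$0$, a contradiction.
\end{proof}

To pass from arbitrary $A$ to finite dimensional $A$, we apply part (a) to an
auxiliary module. Its definition is related to the covers of Billig and Futorny
[BF], but we factor out the maps of finite rank in order to remove the weight
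zero.

\begin{theorem}\label{rank}
Let $V$ be a nontrivial reduced irreducible weight $\LL$-module with
$0<\dim V_0<\infty$. Then $\dim x(A)v<\infty$ for all $x\in\Vir$ and $v\in V$.
\end{theorem}

\begin{proof}
The division algebra $\End_\LL V$ embeds in $\End V_0$, so it equals $\C$. In
particular each $c(a)$ acts by a scalar. Put
\[
W=\bigoplus_{n\in\Z}W_n,\qquad
W_n=\Hom_\C(A,V_n)\big/\{\text{maps of finite rank}\}.
\]
The action of $\LL$ on $V$ makes $W$ a weight $\LL$-module, and $W_0=0$. Let
$n\ne0$ and $k\in\N$. Since $(d_k,d_{k+1})$ is injective on $V_n$, a map
$f:A\to V_n$ has finite rank whenever $d_kf$ and $d_{k+1}f$ do. By this and
symmetry, $W$ is reduced.

Theorem \ref{struct}(a) shows that $W$ is a direct sum of copies of $V'$ over
$\Vir$, and that there is an algebra homomorphism $\rho:A\to\End_\LL W$ with
$x(a)=\rho(a)x$ on $W$. Precomposition with multiplication by $a$ defines another
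$\LL$-endomorphism $\sigma(a)$ of $W$. The $\sigma(a)$ commute with one another.
They also commute with $\rho(b)$, which equals $\frac1nd_0(b)$ on $W_n$.

Let $\la x,v\ra\in W$ be the class of the map $b\mapsto x(b)v$. We must prove that
all these classes vanish. Note that $\la c,v\ra=0$ and
\begin{equation}\label{pair}
\la x,y(a)v\ra=\rho(a)\,y\la x,v\ra+\sigma(a)\la[x,y],v\ra .
\end{equation}

{\bf Claim 1.} $\rho(a)\la x,v\ra=\sigma(a)\la x,v\ra$ for all $a$, $x$ and $v$.

Fix $a$ and put $\Delta=\rho(a)-\sigma(a)$. By \eqref{pair}, the vectors $v$ with
$\Delta\la\Vir,v\ra=0$ form a submodule, so it is enough to find one nonzero such
vector. For $v\in V_0$, \eqref{pair} gives
$\la d_k,d_0(a)v\ra=k\Delta\la d_k,v\ra$. Hence, if $g$ is the characteristic
polynomial of $d_0(a)$ on $V_0$,
\begin{equation}\label{poly}
g(k\Delta)\la d_k,v\ra=0\qquad(v\in V_0,\ k\in\Z).
\end{equation}
Take $0\ne u\in V_0$ with $d_0(a)u=\zeta u$, $\zeta\in\C$, and put
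$f_k=\la d_k,u\ra$. Then $f_0=0$, and $\Delta f_k=\frac\zeta kf_k$ for $k\ne0$.

Suppose that $\Delta f_j\ne0$ for some $j$. Then $j$, $\zeta$ and $f_j$ are
nonzero. Let $l\gg0$ and $k=j-l$. Two applications of \eqref{pair} give
\[
\la d_k,d_{-l}d_lu\ra=\big(d_{-l}d_l-(l+k)(2l-k)\big)f_k
+(l-k)d_{-l}f_j-(l+k)d_lf_{j-2l}.
\]
The three summands lie in the eigenspaces of $\Delta$ for the distinct eigenvalues
$\zeta/k$, $\zeta/j$ and $\zeta/(j-2l)$. The second summand is nonzero, since
$d_{-l}v_j\ne0$ in $V'$. Now \eqref{poly} gives $g((j-l)\zeta/j)=0$ for all large
$l$, which is impossible. So $\Delta\la\Vir,u\ra=0$, proving Claim 1.

{\bf Claim 2.} The map $\iota:V\to\Hom_\C(\Vir,W)$, $v\mapsto\la\,\cdot\,,v\ra$, is
zero.

By \eqref{pair} its kernel is a submodule, so suppose that $\iota$ is injective.
Claim 1 turns \eqref{pair} into
\begin{equation}\label{pair2}
\la x,y(b)v\ra=\rho(b)\big(y\la x,v\ra+\la[x,y],v\ra\big)=\rho(b)\la x,yv\ra .
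\end{equation}
Thus $\rho(a)\iota(y(b)v)=\iota(y(ab)v)$. Since $V=\LL V$, the operator $\rho(a)$
preserves $\iota(V)$. It induces an operator $T_a$ on $V$ with $y(a)=T_ay$. By the
first equality in \eqref{pair2}, $T_a$ commutes with $\LL$, so it is a scalar. Then
$y(A)v\subset\C yv$ for all $y$ and $v$. This means $\iota=0$, a contradiction.
\end{proof}

\sect{The complete classification over $\LL$}

We can now prove the first main result.

\begin{theorem}\label{main}
Let $A$ be any commutative associative unital $\C$-algebra, and let $V$ be an
irreducible weight module over $\Vir\otimes A$. If $0<\dim V_\mu<\infty$ for some
$\mu\in\C$, then $V$ is isomorphic to one of
\[
V(\varphi),\qquad V(\varphi)^\tau,\qquad V'(\alpha,\beta)(\chi),
\]
where $\varphi\in\LL_0^*$, $\alpha,\beta\in\C$ and $\chi:A\to\C$ is a unital
homomorphism. Conversely, each of these modules has a one-dimensional weight
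space.
\end{theorem}

\begin{proof}
The converse is clear. By Theorem \ref{rough}, Lemma \ref{top} and symmetry, we may
assume that $V$ is reduced and nontrivial. As before, each $c(a)$ acts by a scalar.
By Lemma \ref{two} and Proposition \ref{neighbor}, one of the following holds.

\smallskip
{\bf Case 1.} The numbers $\dim V_\nu$, $\nu\neq0$, have a common finite bound.

{\bf Case 2.} $\mu=0$ and $\dim V_{-1}=\infty$.

\smallskip
{\bf Claim 1.} For some $0\ne v\in V$, the space
$J=\{a\in A\mid(\Vir\otimes a)v=0\}$ has finite codimension.

Suppose first that $V$ has an invariant vector $v\ne0$. For each $a$, the map
$x\mapsto x(a)v$ is a homomorphism from the adjoint module, which is generated by
$d_1$. So $J$ is the kernel of $a\mapsto d_1(a)v\in V_1$. This map has finite rank,
trivially in Case 1 and by Theorem \ref{rank} in Case 2.

Now suppose that there is no nonzero invariant vector. In Case 1, Lemma \ref{two}
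shows that $V$ is uniformly bounded. Together with Theorem \ref{rank}, this shows
that all the spaces $x(A)v$ are finite dimensional in both cases. Lemma \ref{two}
also gives
\begin{equation}\label{meet}
N_\mu\oplus N_{\mu+1}\ne0\quad\text{for every nonzero $\Vir$-submodule }N\subset V.
\end{equation}

We check that $V$ has a $\Vir$-submodule $M\simeq V'(\alpha,\beta)$. In Case 2 this
follows from Lemma \ref{copies}. In Case 1, choose $N\ne0$ so that the space in
\eqref{meet} has minimal dimension, and let $M$ be the $\Vir$-submodule generated
by that space. Then $M$ is irreducible and has no nonzero smooth or cosmooth
vector, so Theorem \ref{known}(a) applies.

For $a\in A$ consider the $\Vir$-homomorphism $\theta_a:Q(M)\to V$,
$x\otimes v\mapsto x(a)v$. For each $q\in Q(M)$, the map $a\mapsto\theta_a(q)$ has
finite rank. By Lemma \ref{fg}, $\theta_a$ therefore vanishes on
$Q(M)_\mu\oplus Q(M)_{\mu+1}$ for all $a$ in a subspace of finite codimension. For
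these $a$ we get $\theta_a=0$ from \eqref{meet}. So any $0\neq v\in M$ satisfies
Claim 1.

\smallskip
{\bf Claim 2.} $(\Vir\otimes I)V=0$ for some ideal $I\subset A$ of finite
codimension.

Since $\Vir=[\Vir,\Vir]$, the space $J$ of Claim 1 is closed under multiplication.
Hence $J$ acts on the finite dimensional space $A/J$. The kernel
$I=\{a\in J\mid aA\subset J\}$ of this action is an ideal of $A$ of finite
codimension. The ideal $\Vir\otimes I$ of $\LL$ kills $v$, and therefore kills $V$.

\smallskip
Replacing $A$ by $A/I$, we may assume $\dim A<\infty$. Theorem \ref{struct}(b) then
excludes Case 2. In Case 1, the vectors of $V_0$ killed by $\LL_{\pm1}$ and
$\LL_{\pm2}$ form a subspace of finite codimension. This subspace is killed by
$\LL$, so it is zero. Hence $V$ is a Harish-Chandra module, and Theorem
\ref{known}(c) completes the proof.
\end{proof}

The same tools handle a missing weight.

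\begin{theorem}\label{gap}
Let $V$ be an irreducible weight $\LL$-module with $\supp V\subset\mu+\Z$ and
$V_\mu=0$. Then $\supp V$ is bounded above or below, or
$V\simeq V'\otimes(A/\fm)$ for a maximal ideal $\fm$ of $A$.

Consequently, if $\dim A$ is at most countable and an irreducible weight module $V$
is not listed in Theorem \ref{main}, then $\dim V_\nu=\infty$ for every
$\nu\in\supp V+\Z$.
\end{theorem}

\begin{proof}
By Theorem \ref{rough} we may assume that $V$ is reduced. If $\mu\ne0$, Proposition
\ref{neighbor} and Lemma \ref{two} give $\supp V\subset\{0\}$. If $\mu=0$, Theorem
\ref{struct}(a) gives $V\simeq V'\otimes E$, and the $A$-module $E$ must be
irreducible. When $\dim A$ is at most countable we have $A/\fm=\C$, so the last
assertion follows from Lemma \ref{top} and Theorem \ref{main}.
\end{proof}

\sect{Characters of highest weight modules over $\LL$}

The nonzero weight spaces of $V'(\alpha,\beta)(\chi)$ are one-dimensional. By
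symmetry, it remains to find the weight multiplicities of $V(\varphi)$. Put
$\lambda=\varphi(d_0)$, and for $n\in\N$ define
\begin{gather*}
\psi_n(a)=\varphi\big([d_n,d_{-n}](a)\big)
=-2n\,\varphi(d_0(a))+\frac{n^3-n}{12}\,\varphi(c(a)),\\
I_n=\{a\in A\mid\psi_n(aA)=0\},\qquad r_n=\dim A/I_n .
\end{gather*}
Thus $r_n$ is the rank of the bilinear form $\psi_n(ab)$ on $A$. For two distinct
$n\in\N$, the elements $[d_n,d_{-n}]$ span $\Vir_0$. When $V(\varphi)$ is
Harish-Chandra we write
$\ch V(\varphi)=\sum_{n\ge0}\dim V(\varphi)_{\lambda-n}\,q^n$. Part (b) below is the
tensor product decomposition of [GLZ] and [S].

\begin{theorem}\label{mixed}
We always have $\dim V(\varphi)_\lambda=1$ and $\dim V(\varphi)_{\lambda-1}=r_1$.

{\rm(a)} If $r_1$ or $r_2$ is infinite, then $\dim V(\varphi)_{\lambda-n}=\infty$ for
all $n\ge2$.

{\rm(b)} Otherwise $A/(I_1\cap I_2)$ is a product of finite dimensional local
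algebras $A_1,\dots,A_m$, and $\varphi$ induces functionals $\varphi_i$ on
$\Vir_0\otimes A_i$. In this case
$V(\varphi)\simeq V(\varphi_1)\otimes\dots\otimes V(\varphi_m)$ is Harish-Chandra,
and $\ch V(\varphi)=\prod_i\ch V(\varphi_i)$.
\end{theorem}

\begin{proof}
Let $v$ be the highest weight vector. From $d_n(b)d_{-n}(a)v=\psi_n(ab)v$ we get
$\dim V(\varphi)_{\lambda-n}\ge r_n$. Equality holds for $n=1$, because a vector of
weight below $\lambda$ that is killed by $\LL_+$ is zero.

(a) Let $u\in V(\varphi)_{\lambda-n}$, $n\ge1$, satisfy $d_{-1}u=0$. We have
$\LL_ku=0$ for $k>n$. The relation $(k+2)d_k(a)=[d_{-1},d_{k+1}(a)]$ and descending
induction give $\LL_+u=0$, so $u=0$. Hence $\dim V(\varphi)_{\lambda-n}$ is
nondecreasing for $n\ge1$, and (a) follows.

(b) The functional $\varphi$ vanishes on $\Vir_0\otimes(I_1\cap I_2)$. Each
$V(\varphi_i)$ is irreducible with only scalar endomorphisms. So their tensor
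product is irreducible over $\bigoplus_i\Vir\otimes A_i$. Its pullback to $\LL$ has
highest weight $\varphi$.
\end{proof}

Together with Theorem \ref{main}, this yields the following replacement for the
theorem of Mazorchuk and Zhao.

\begin{corollary}\label{three}
An irreducible weight $\LL$-module with three nonzero finite dimensional weight
spaces is a Harish-Chandra module.
\end{corollary}

From now on $A$ is finite dimensional and local, with maximal ideal $\fm$. If
$\varphi(\Vir_0\otimes\fm)=0$, then $V(\varphi)$ is pulled back from $\Vir$ and its
character is given in [FF]. Otherwise $\psi_n(\fm)=0$ for at most one $n\in\N$, and
the answer is as follows.

\begin{theorem}\label{char}
Let $(A,\fm)$ be a finite dimensional local algebra, and assume
$\varphi(\Vir_0\otimes\fm)\ne0$.

{\rm(a)} If $\psi_n(\fm)\ne0$ for all $n\in\N$, then
\[
\ch V(\varphi)=\prod_{n\ge1}(1-q^n)^{-r_n}.
\]

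{\rm(b)} If $\psi_p(\fm)=0$, then $r_n$ has the same value $r$ for all $n\ne p$. Put
\begin{equation}\label{s}
s=1-\frac{\psi_p(1)}{p^2}+\frac{r(p-1)(13p+1)}{12p}.
\end{equation}
Then
\[
\ch V(\varphi)=\frac{1}{1-q^p}\prod_{n\ge1,\ n\ne p}(1-q^n)^{-r}\times
\begin{cases}1-q^{sp}&\text{if }s\in\N,\\ 1&\text{if }s\notin\N.\end{cases}
\]
\end{theorem}

We shall contract $\LL$ to a Lie algebra whose highest weight modules are easy to
describe, and then show that the irreducible character survives the contraction.
This requires some preparation.

Extend $\varphi$ by zero on $\LL_\pm$, and put $\omega(x,y)=\varphi([x,y])$. Call
$n\in\N$ {\bf regular} if $\psi_n(\fm)\ne0$. For regular $n$ consider the increasing
chain of ideals
\[
G_n^j=\{a\in A\mid\psi_n(a\fm^{j+1})=0\},\qquad j\ge-1 ,
\]
where $\fm^0=A$. We have $I_n=G_n^{-1}\subset G_n^0\subset\fm$. In case (b),
\[
\psi_n(a)=\frac{n(n^2-p^2)}{12}\,\varphi(c(a))\qquad(a\in\fm),
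\]
so the ideals $G_n^j$, and in particular $r_n$, are the same for all regular $n$.
Comparing the two filtrations $\fm^i$ and $G_n^j$ is a standard device for
Gorenstein algebras; see [I].

Two flags in a vector space have a common adapted basis. So for regular $n$ we can
choose a basis $B_n$ of $A$ containing bases of all $\fm^i$ and all $G_n^j$. Its
only element outside $\fm$ may be taken to be $1$. In case (a) put $B_0=B_1$. In
case (b) use one and the same basis for all $n\ge0$, including $n=0$ and $n=p$.
This gives a basis
\[
\cB=\{d_n(b)\mid n\in\Z,\ b\in B_{|n|}\}\cup\{c(b)\mid b\in B_0\}
\]
of $\LL$. For $x=d_n(b)$ or $x=c(b)$ in $\cB$, let $o(x)$ be the largest $i$ with
$b\in\fm^i$. We split $\cB$ into three parts.
\begin{itemize}
\item $\cP$ consists of the $x=d_n(b)$ with $|n|$ regular and $b\notin I_{|n|}$. For
these, let $\ell(x)\ge0$ be the least $j$ with $b\in G_{|n|}^j$. Equivalently,
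$\ell(x)$ is the largest $j$ with $\omega(x,\Vir\otimes\fm^j)\ne0$. By regularity,
$o(x)+\ell(x)\ge1$.
\item $\cS=\{d_0,c\}$ in case (a), and $\cS=\{d_0,c,d_p,d_{-p}\}$ in case (b).
\item $\cR$ consists of the remaining elements. They have $o(x)\ge1$ and lie in the
radical of $\omega$.
\end{itemize}
Let $P$ and $R$ be the spans of $\cP$ and $\cR$. Define the {\bf index} of
$x\in\cB$ by
\[
\gamma(x)=\begin{cases}2\ell(x)-2o(x),&x\in\cP,\\ 1-4o(x),&x\in\cR,\\
0,&x\in\cS.\end{cases}
\]
Then $\gamma<0$ on $\cR$, and
\begin{equation}\label{excess}
\gamma+4o\ge2\text{ on }\cP,\qquad\gamma+4o=1\text{ on }\cR,\qquad
\gamma+4o=0\text{ on }\cS .
\end{equation}

\begin{lemma}\label{index}
Let $x,y\in\cB$.

{\rm(i)} If $z\in\cB$ occurs in $[x,y]$, then $\gamma(z)\le\gamma(x)+\gamma(y)$. The
inequality is strict if $x,y\notin\cS$. If $x\in\cS$, equality holds exactly when
$y$ and $z$ lie in the same one of $\cP,\cR,\cS$.

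{\rm(ii)} If $\omega(x,y)\ne0$, then $x,y\in\cP$ or $x,y\in\cS$, and
$\gamma(x)+\gamma(y)\ge0$.

{\rm(iii)} Put $\omega_0(x,y)=\omega(x,y)$ if $\gamma(x)+\gamma(y)=0$, and
$\omega_0(x,y)=0$ otherwise. The bilinear form $\omega_0$ is nondegenerate on $P$.
\end{lemma}

\begin{proof}
(i) We always have $o(z)\ge o(x)+o(y)$. Suppose $x,y\notin\cS$. If $z\notin\cP$, then
\eqref{excess} gives
\[
\gamma(z)\le1-4o(x)-4o(y)<\gamma(x)+\gamma(y).
\]
Let $z\in\cP$ and $j=\ell(z)$. Since our bases are adapted to the ideals $G_n^{j-1}$,
there is $u\in\Vir\otimes\fm^j$ with $\omega([x,y],u)\ne0$. By the Jacobi identity,
after interchanging $x$ and $y$ if necessary, $\omega(x,[y,u])\ne0$. Hence $x\in\cP$
and $\ell(x)\ge j+o(y)$. Therefore
\[
\gamma(z)=2j-2o(z)\le\gamma(x)-4o(y)<\gamma(x)+\gamma(y).
\]

The assertion is trivial for $x=d_0$ and $x=c$. For $x=d_{\pm p}$, the elements $y$
and $z$ involve the same basis element $b$ of $A$. So they have the same index if
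they lie in the same part. They do lie in the same part if $y\notin\cP$, because
$\cS$ spans a subalgebra of $\Vir$. If $y\in\cP$ and $z\notin\cP$, then
$\gamma(z)<\gamma(y)$ by \eqref{excess}.

(ii) The set $\cR$ lies in the radical of $\omega$, and $\cP$ is orthogonal to $\cS$
for reasons of degree. If $x,y\in\cP$ and $\omega(x,y)\ne0$, then $\ell(x)\ge o(y)$
and $\ell(y)\ge o(x)$. So $\gamma(x)+\gamma(y)\ge0$, with equality exactly when
$\ell(x)=o(y)$ and $\ell(y)=o(x)$.

(iii) Fix a regular $n$ and give $A$ the form $\psi_n(ab)$, whose radical is $I_n$.
Then $(\fm^j)^\perp=G_n^{j-1}$ and $(G_n^i)^\perp=\fm^{i+1}+I_n$. Let $B^{i,j}$ be the
set of $b\in B_n\setminus I_n$ with $o(d_n(b))=i$ and $\ell(d_n(b))=j$. By the proof
of (ii), it suffices to show that an element $a$ of the span of $B^{i,j}$ which is
orthogonal to $B^{j,i}$ is zero. Such an $a$ is also orthogonal to $\fm^{j+1}$ and
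to $G_n^{i-1}$, hence to every basis element in $\fm^j\cap G_n^i$. As
$I_n\subset G_n^i$, we obtain
\[
a\in(\fm^j\cap G_n^i)^\perp=G_n^{j-1}+\fm^{i+1}.
\]
The right side is spanned by basis elements outside $B^{i,j}$. So $a=0$.
\end{proof}

Write $[x,y]=\sum_zC_{xy}^zz$ in the basis $\cB$. For $\varepsilon\in\C$, let
$\fg^\varepsilon$ be the space with basis $\cB\cup\{\one\}$, where $\one$ is central
and
\[
[x,y]_\varepsilon=\sum_z\varepsilon^{\gamma(x)+\gamma(y)-\gamma(z)}C_{xy}^z\,z
+\varepsilon^{\gamma(x)+\gamma(y)}\omega(x,y)\one .
\]
By Lemma \ref{index} the coefficients are polynomials in $\varepsilon$. For
$\varepsilon\ne0$, the map
\begin{equation}\label{scale}
x\mapsto\varepsilon^{\gamma(x)}(x-\varphi(x)\one),\qquad\one\mapsto\one
\end{equation}
is an isomorphism onto the direct sum $\LL\oplus\C\one$. By continuity, $\fg^0$ is
also a Lie algebra. It is graded both by degree and by index.

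Let $M^\varepsilon$ be the Verma module over $\fg^\varepsilon$ generated by a vector
$v$ such that $\one v=v$ and $xv=0$ for all $x\in\cB$ of degree $\ge0$. The
anti-involution sending $d_n(b)$ to $d_{-n}(b)$ and fixing $c(b)$ and $\one$ gives a
symmetric contravariant form $S_\varepsilon$ on $M^\varepsilon$ with
$S_\varepsilon(v,v)=1$. Its radical $N^\varepsilon$ is the largest proper submodule.
By \eqref{scale}, $M^1/N^1=V(\varphi)$.

Order the elements of $\cB$ of negative degree. The PBW monomials then identify all
the $M^\varepsilon$ with one vector space $M=\bigoplus_{n\ge0}M_n$, where the {\bf
level} $n$ part $M_n$ has degree $-n$. This space is also graded by index, the index
of a monomial being the sum of the indices of its factors. Below, ``homogeneous''
refers to both gradings. The matrix coefficients of $x\in\cB$ on $M^\varepsilon$,
and the values of $S_\varepsilon$, are polynomials in $\varepsilon$. Together with
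\eqref{scale}, this has two consequences. First, for homogeneous $X,Y\in M$ and
$\varepsilon\neq0$,
\begin{equation}\label{form}
S_\varepsilon(X,Y)=\varepsilon^{\gamma(X)+\gamma(Y)}S_1(X,Y).
\end{equation}
Second, the vector $xX$ computed in $M^1$ equals the vector $xX$ computed in $M^0$
plus terms of index less than $\gamma(x)+\gamma(X)$.

Let $\gr N^1$ be spanned by the components of highest index of the vectors in the
spaces $N^1_n$. It has the same character as $N^1$. By the second consequence it is
a proper submodule of $M^0$, so $\gr N^1\subset N^0$. Thus the irreducible quotient
can only become smaller under contraction. The next lemma rules out a strict
decrease.

\begin{lemma}\label{rigid}
Suppose that $N^0$ is generated over $U(\fg^0_-)$ by homogeneous vectors of index
$\le0$. Then $\gr N^1=N^0$, and so $\ch V(\varphi)=\ch(M^0/N^0)$.
\end{lemma}

\begin{proof}
Assume that equality holds at all levels below $n$. Then $N^0_n$ is spanned by
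$(\gr N^1)_n$ and the generators of level $n$. Choose homogeneous vectors
$X_1,\dots,X_m$ giving a basis of $M_n/N^0_n$, and generators $X_{m+1},\dots,X_k$
giving a basis of $N_n^0/(\gr N^1)_n$. In particular $\gamma(X_i)\le0$ for $i>m$. The
homogeneous vectors $X_1,\dots,X_k$ give a basis of $M_n/(\gr N^1)_n$, and hence also
of $M_n/N^1_n$. By \eqref{form}, the polynomials
\[
D_t(\varepsilon)=\det\big(S_\varepsilon(X_i,X_j)\big)_{i,j\le t}
\quad\text{satisfy}\quad
D_t(\varepsilon)=\varepsilon^{2\sum_{i\le t}\gamma(X_i)}D_t(1)
\quad(\varepsilon\neq0).
\]
Since $D_m(0)\ne0$, we have $\sum_{i\le m}\gamma(X_i)=0$, and therefore
$\sum_{i\le k}\gamma(X_i)\le0$. But $D_k$ is a polynomial with $D_k(1)\ne0$, so it must
be a nonzero constant. Thus $D_k(0)\ne0$. As $X_i\in N^0$ for $i>m$, this forces
$k=m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{char}]
By Lemma \ref{index}, $R$ is an ideal of $\fg^0$, and $H=P\oplus\C\one$ is an ideal
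with bracket $[x,y]_0=\omega_0(x,y)\one$. So $H$ is a Heisenberg algebra, and its Fock
module $\cF=S(P_-)$ is irreducible with $\End_H\cF=\C$. We have
\[
\ch\cF=\prod_{n\text{ regular}}(1-q^n)^{-r_n}.
\]
The submodule $RM^0$ is generated over $U(\fg^0_-)$ by the vectors $xv$ with
$x\in\cR$ of negative degree. All of these have negative index. The quotient
$\bar M=M^0/RM^0$ is the Verma module over $\fg^0/R$.

\smallskip
{\bf Case (a).} Here $\bar M=\cF$ is irreducible. So $N^0=RM^0$, and Lemma
\ref{rigid} gives the formula.

\smallskip
{\bf Case (b).} The elements $e=\frac1pd_p$, $f=-\frac1pd_{-p}$ and $h=[e,f]_0$ form
an $\mathfrak{sl}_2$-triple in $\fg^0$, and
\[
\fg^0/R=(\mathfrak{sl}_2\ltimes H)\oplus\C c,\qquad hv=-\frac{\psi_p(1)}{p^2}\,v .
\]
By Lemma \ref{index}(i), the action of $\mathfrak{sl}_2$ on $P$ is
\[
e\cdot d_n(b)=\frac{n-p}{p}\,d_{n+p}(b),\qquad
f\cdot d_n(b)=-\frac{n+p}{p}\,d_{n-p}(b),
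\]
where terms of degree $\pm p$ are read as zero.

We separate $\mathfrak{sl}_2$ from $H$ by the usual oscillator construction (compare
[KR]). Let $\{x_i\}$ be the elements of $\cP$ of positive degree. Let $\{y_i\}$ be
the basis of $P_-$ with $\omega_0(x_i,y_j)=\delta_{ij}$. Then $y_i$ is homogeneous,
with degree and index opposite to those of $x_i$. For $D\in\{e,f\}$ put
\[
\hat D=\frac12\sum_i\big((D\cdot y_i)\,x_i-(D\cdot x_i)\,y_i\big).
\]
The two factors of each term commute, since their degrees add up to $\pm p$. So only
finitely many terms act nontrivially on a given vector of $\cF$ or $\bar M$. The
operator $\hat D$ has degree $\pm p$ and index $0$. Since $\omega_0$ is
$\mathfrak{sl}_2$-invariant, $[\hat D,u]=D\cdot u$ for $u\in P$. It follows that
$\hat h=[\hat e,\hat f]$ acts on the level $n$ part of $\cF$ as $\eta-2n/p$ for some
constant $\eta$. In particular $\hat e,\hat h,\hat f$ form an
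$\mathfrak{sl}_2$-triple.

To find $\eta$, let $1\in\cF$ be the vacuum vector. Then $\hat e1=0$ and
$\hat f1=-\frac12\sum y_i(f\cdot x_i)1$, summed over the $i$ with $0<\deg x_i<p$.
Summing over the same $i$, we get
\begin{align*}
\eta&=-\frac12\sum\omega_0(e\cdot y_i,f\cdot x_i)
=-\frac12\sum\omega_0(e\cdot f\cdot x_i,y_i)\\
&=-\frac r2\sum_{n=1}^{p-1}\frac{(n+p)(2p-n)}{p^2}
=-\frac{r(p-1)(13p+1)}{12p}.
\end{align*}
Thus $-\psi_p(1)/p^2-\eta=s-1$, with $s$ as in \eqref{s}.

Let $Z$ be the Verma module over $\mathfrak{sl}_2$ with highest weight $s-1$ and
generator $z$. Make $\cF\otimes Z$ a module over $\fg^0/R$ by letting $H$ act on the
first factor, $c$ act as zero, and $D\in\{e,h,f\}$ act as
$\hat D\otimes1+1\otimes D$. Every $H$-submodule has the form $\cF\otimes Z'$ for a
subspace $Z'\subset Z$. It is a $\fg^0$-submodule exactly when $Z'$ is an
$\mathfrak{sl}_2$-submodule. Hence the homomorphism $\bar M\to\cF\otimes Z$ sending
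$v$ to $1\otimes z$ is surjective. The two characters agree, so it is an
isomorphism.

If $s\notin\N$, then $Z$ and $\bar M$ are irreducible. If $s\in\N$, then the
irreducible quotient of $Z$ has dimension $s$. In that case the largest proper
submodule of $\bar M$ is generated over $U(\fg_-^0)$ by the singular vector
\[
1\otimes f^sz=(f-\hat f)^sv ,
\]
which is homogeneous of index $0$. In both cases $N^0$ satisfies the hypothesis of
Lemma \ref{rigid}. So $\ch V(\varphi)$ is $\ch\cF$ multiplied by $1/(1-q^p)$ if
$s\notin\N$, and by $(1-q^{sp})/(1-q^p)$ if $s\in\N$.
\end{proof}

For the loop-Virasoro algebra, each local algebra in Theorem \ref{mixed}(b) is
isomorphic to some $\C[t]/\la t^{N+1}\ra$. After lowering $N$ we may assume that
$N=0$ or $\varphi(\Vir_0\otimes t^N)\ne0$. For $\psi_n\neq0$ we have
$r_n=1+\max\{j\mid\psi_n(t^j)\ne0\}$. So Theorem \ref{char} takes the following form,
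whose first case agrees with the irreducibility criterion of [Wi].

\begin{corollary}\label{trunc}
Let $A=\C[t]/\la t^{N+1}\ra$ with $N\ge1$, and let $\varphi(\Vir_0\otimes t^N)\ne0$.
Put $\Pi=\prod_{n\ge1}(1-q^n)^{-N-1}$. If $\psi_n(t^N)\ne0$ for all $n\in\N$, then
$\ch V(\varphi)=\Pi$. Otherwise $\psi_p(t^N)=0$ for a unique $p\in\N$. Let $k$ be the
largest $j\ge1$ with $\psi_p(t^j)\ne0$, or $k=0$ if there is none, and define $s$ by
\eqref{s} with $r=N+1$. Then
\[
\ch V(\varphi)=\begin{cases}
(1-q^p)^N(1-q^{sp})\,\Pi&\text{if $k=0$ and $s\in\N$},\\
(1-q^p)^{N-k}\,\Pi&\text{otherwise.}\end{cases}
\]
\end{corollary}

We end with two examples.

\medskip\noindent
{\bf Example 1.} Let $A=\C[t^{\pm1}]$, $\varphi(d_0(t^k))=1$ and
$\varphi(c(t^k))=\delta_{k,0}$. Then $I_1=\la t-1\ra$. The functional
$\varphi(c(\cdot))$ vanishes on $I_1\cap I_2$ but on no nonzero ideal, so $I_2=0$. By
Theorem \ref{mixed}, the weight spaces of $V(\varphi)$ have dimensions
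$1,1,\infty,\infty,\dots$. Hence ``three'' cannot be replaced by ``two'' in
Corollary \ref{three}, even for the loop-Virasoro algebra.

\medskip\noindent
{\bf Example 2.} Let $A=\C[x,y]/\la x,y\ra^2$, with $\varphi(d_0(x))=\varphi(c(y))=1$
and $\varphi(d_0(y))=\varphi(c(x))=0$. The module $V(\varphi)$ does not factor through
any proper quotient of the three-dimensional algebra $A$. Nevertheless $r_n=2$ for
all $n$, and Theorem \ref{char}(a) gives $\ch V(\varphi)=\prod_{n\ge1}(1-q^n)^{-2}$
for all values of $\varphi(d_0)$ and $\varphi(c)$.

\vskip .6cm
\centerline{\bf References}
\begin{description}

\item{[BF]} Y. Billig and V. Futorny, Classification of irreducible representations
of Lie algebra of vector fields on a torus, {\it J. Reine Angew. Math.} 720 (2016),
199--216.

\item{[CB]} P. Chakraborty and P. Batra, A class of irreducible modules for
loop-Virasoro algebras, arXiv:2112.13525.

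\item{[CDS]} H. Chen, X. Dai and Y. Su, Classification of simple Harish-Chandra
modules over the loop mirror Heisenberg-Virasoro algebra, arXiv:2608.30187.

\item{[CHZ]} F. Chen, X. Huang and R. Zhou, Parabolic induction for Takiff algebras
and character formulas in Chari's category $\widetilde{\mathcal O}$,
arXiv:2610.02787.

\item{[CLW]} Y. Cai, R. L\"u and Y. Wang, Weight modules for map (super)algebra
related to the Virasoro algebra, arXiv:2007.02582.

\item{[FF]} B. L. Feigin and D. B. Fuchs, Verma modules over the Virasoro algebra, in
{\it Topology}, Lecture Notes in Math. 1060, Springer, 1984, 230--245.

\item{[GL]} X. Guo and X. Liu, Weight modules with a finite dimensional weight space
over truncated Virasoro algebras, {\it J. Math. Phys.} 51 (2010), no. 12.

\item{[GLZ]} X. Guo, R. Lu and K. Zhao, Classification of irreducible Harish-Chandra
modules over the loop-Virasoro algebra, arXiv:0801.4217; see also {\it Forum Math.}
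23 (2011), 1029--1052.

\item{[I]} A. Iarrobino, Associated graded algebra of a Gorenstein Artin algebra,
{\it Mem. Amer. Math. Soc.} 107 (1994), no. 514.

\item{[JLPZ]} W. Jiang, D. Liu, Y. Pei and K. Zhao, Singular vectors, characters, and
composition series for the $N=1$ BMS superalgebra, arXiv:2412.17000.

\item{[JZ]} W. Jiang and W. Zhang, Verma modules over the $W(2,2)$ algebras, {\it J.
Geom. Phys.} 98 (2015), 118--127.

\item{[KR]} V. Kac and A. Raina, {\it Bombay lectures on highest weight
representations of infinite dimensional Lie algebras}, World Scientific, 1987.

\item{[Ma]} O. Mathieu, Classification of Harish-Chandra modules over the Virasoro
Lie algebra, {\it Invent. Math.} 107 (1992), 225--234.

\item{[MP]} C. Martin and A. Piard, Indecomposable modules over the Virasoro Lie
algebra and a conjecture of V. Kac, {\it Comm. Math. Phys.} 137 (1991), 109--132.

\item{[MZ]} V. Mazorchuk and K. Zhao, Classification of simple weight Virasoro
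modules with a finite-dimensional weight space, {\it J. Algebra} 307 (2007),
209--214.

\item{[R]} G. Radobolja, Subsingular vectors in Verma modules, and tensor product
modules over the twisted Heisenberg-Virasoro algebra and $W(2,2)$ algebra,
arXiv:1302.0801.

\item{[S]} A. Savage, Classification of irreducible quasifinite modules over map
Virasoro algebras, {\it Transform. Groups} 17 (2012), 547--570.

\item{[Wi]} B. J. Wilson, Highest-weight theory for truncated current Lie algebras,
arXiv:0705.1203.

\end{description}

\end{document}
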